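\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}
\newcommand{\End}{\mathop{\mathrm{End}}\nolimits}
\newcommand{\Ext}{\mathop{\mathrm{Ext}}\nolimits}
\newcommand{\hgt}{\mathop{\mathrm{ht}}\nolimits}
\newcommand{\cone}{\mathop{\mathrm{cone}}\nolimits}
\newcommand{\thick}{\mathop{\mathrm{thick}}\nolimits}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\even}{{\mathrm{even}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}[1]{\mathbb G_{a,#1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\uu}{\mathfrak u}
\newcommand{\tU}{\widetilde U}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\RR}{\mathcal R}
\newcommand{\UU}{\mathcal U}
\newcommand{\qed}{\unskip\nobreak\hfill\hbox{ $\Box$}}

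\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\theorembodyfont{\normalfont}
\newtheorem{Remark}[subsection]{Remark}
\newtheorem{Problem}[subsection]{Problem}
\newtheorem{Example}[subsection]{Example}
\newtheorem{Definition}[subsection]{Definition}

\begin{document}
\title{Cohomology of higher Verlinde categories\\ and the Grosshans height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
The tilting modules of a semisimple group $G$ in characteristic $p$ give rise
to finite tensor categories $\Ver_{p^n}(G)$. We ask what their cohomology rings
are. We identify such a ring with the weight zero part of a localized
cohomology ring of a unipotent group scheme. For $G=\SL_2$ this proves the
conjecture of Benson and Etingof on the cohomology of $\Ver_{p^n}$, for all $p$
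and $n$. In higher rank it proves the finite generation conjecture of Etingof
and Ostrik for these categories.
\end{abstract}

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$. A finite tensor
category $\C$ over $k$ has a cohomology ring $H^*(\C)=\Ext^*_\C(\one,\one)$.
Etingof and Ostrik \cite{EO} conjectured that this ring is finitely generated
and that $\Ext^*_\C(\one,Y)$ is a finite module over it for every object $Y$.
This is a theorem of Evens \cite{Evens} for representations of finite groups,
of Friedlander and Suslin \cite{FS} for finite group schemes, and of Drupieski
\cite{Drupieski} for finite supergroup schemes.

In characteristic $p$ there are finite symmetric tensor categories that come
from none of these sources. The basic ones are the higher Verlinde categories
$\Ver_{p^n}$ of Benson, Etingof and Ostrik \cite{BE1}, \cite{BEO} and of
Coulembier \cite{Coulembier}. They are built from the tilting modules of
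$\SL_2$. It is conjectured in \cite{BEO} that every symmetric tensor category
of moderate growth has a fibre functor to their union. So one wants to know
their cohomology. Newton \cite{Newton} has extended the construction from
$\SL_2$ to other groups $G$.

Benson and Etingof \cite{BE2} proved that $H^*(\Ver_{p^{m+1}})$ is finitely
generated of Krull dimension $m$. Guided by computations for small $p^m$, they
conjectured that it is the following ring $\E_m(p)$. If $p$ is odd, give
$k[x_1,\dots,x_m]\otimes\Lambda(y_1,\dots,y_m)$ the fractional grading
$$\deg x_i=2-2/p^i,\qquad \deg y_i=1-2/p^i.$$
If $p=2$, take $k[x_1,\dots,x_m]$ with $\deg x_i=1-1/2^i$. In both cases
$\E_m(p)$ is the subalgebra spanned by the monomials of integer degree.

Our approach has parallels with the method that van der Kallen \cite{vdK} introduced for
the cohomology of $G$ with coefficients in an algebra. He passes to
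coefficients graded by the weight lattice, collapses that grading by means of
the height function of Grosshans \cite{Grosshans}, and gets finiteness from a
Frobenius kernel. He shifts dimension by tensoring with two Steinberg modules,
and in rank one he computes on a root subgroup, with the Witt vector class. We
have no algebra to contract, but each of these steps has an analogue here. We
restrict to a Frobenius kernel of a maximal unipotent subgroup, keep the
grading by weights, and invert Witt vector classes. Inverting a class creates
negative degrees. What keeps this under control is a new degree, the sum of
cohomological degree and a multiple of the Grosshans height. In rank one that
is exactly the fractional degree of Benson and Etingof.

Several ideas are borrowed. That negligible tilting modules are invisible at
a regular nilpotent element is familiar from work on tensor ideals, see
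\cite{Ostrik}. Coulembier and Flake \cite{CF} study $\Ver_{p^n}$ by restricting
tilting modules to elementary abelian subgroups of $\SL_2$, and our Frobenius
kernel is an infinitesimal analogue of those. The Koszul objects we use are a
standard tool of support theory, and \cite{BE2} also obtains its parameters
from a Koszul construction.

Let $G$ be semisimple and simply connected, with Coxeter number $h$. In
\ref{verlinde} we list the two properties of $\Ver_{p^n}(G)$ that we need, and
we call any category with these properties a Verlinde category of level $n$.
Here is the general result.

\begin{Theorem}\label{general}
Let $p\geq h$ and let $\C$ be a Verlinde category of level $n$ for $G$. Then
$H^*(\C)$ is a finitely generated $k$-algebra of Krull dimension
$(n-1)\,\mathrm{rank}\,G$, and $\Ext^*_\C(\one,Y)$ is a finite $H^*(\C)$-module
for every $Y$ in $\C$.
\end{Theorem}

\begin{Remark}
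For $G=\SL_2$ this much is in \cite{BE2}. We know of no earlier proof in higher
rank. Our proof also gives a formula for the ring, see theorem \ref{formula}.
\end{Remark}

In rank one the condition $p\geq h$ is empty and the formula can be evaluated.

\begin{Theorem}[The conjecture of Benson and Etingof]\label{rank one}
For every prime $p$ and every $m\geq0$ there is an isomorphism of graded
$k$-algebras $$H^*(\Ver_{p^{m+1}})\cong\E_m(p).$$
\end{Theorem}

\begin{Remark}
The properties of $\E_m(p)$ established in \cite{BE2} thus hold for the
cohomology ring. In particular it is Gorenstein.
\end{Remark}

\section{Recollections}
Our reference for algebraic groups is \cite{Jantzen}. Let $G$ have rank $\ell$,
and let $h$ be the largest Coxeter number of a simple factor. We assume
$p\geq h$ throughout. Let $B=TU$ be a Borel subgroup whose roots are the
positive ones. Write $\Phi$ for the root system, $\Pi$ for the simple roots,
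$W$ for the Weyl group, $\rho$ for the half sum of the positive roots and $\uu$
for the Lie algebra of $U$. The $i$-th Frobenius kernels are $G_i$, $U_i$,
$\Ga i$. We fix $n\geq1$ and put
$$r=n-1,\qquad q=p^r.$$
The Steinberg module $\St$ is the one of highest weight $(q-1)\rho$. The
Grosshans height of a weight is
$$\hgt(\gamma)=\sum_{\alpha>0}\langle\gamma,\alpha^\vee\rangle.$$
(This is the normalization of \cite{Grosshans}, not that of \cite{vdK}.) A
simple root has height $2$, and every positive root has height at most
$2(h-1)<2p$.

\subsection{Tilting modules}\label{tilting}
Tilting modules are finite dimensional, and $T(\gamma)$ is the indecomposable
one of highest weight $\gamma$. Let $\J$ be the class of tilting modules that
are injective over $G_r$. It is closed under summands, duals, and tensor
products with tilting modules. By \cite[II E.8]{Jantzen}, $T(\gamma)$ is in
$\J$ if and only if $\gamma-(q-1)\rho$ is dominant. In that case write
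$\gamma=(q-1)\rho+\lambda+q\mu$ with $\lambda$ a $q$-restricted weight and
$\mu$ dominant. The module
$$P(\lambda,\mu)=\St\otimes T(\lambda)\otimes T(\mu)^{(r)}$$
is tilting \cite[II 3.19, 4.21]{Jantzen} with highest weight $\gamma$, so it
has $T(\gamma)$ as a summand.

Put $A=\St\otimes\St^*\cong P((q-1)\rho,0)$. As $A^G$ is a line, exactly one
summand in a decomposition of $A$ into indecomposables has nonzero invariants.
We call it $P_0$.

\begin{Definition}\label{verlinde}
A \emph{Verlinde category of level $n$} for $G$ is a finite tensor category
$\C$, with a $k$-linear monoidal functor $\Sigma$ from tilting $G$-modules to
$\C$, such that
\begin{enumerate}
\item $\Sigma\St\neq0$, and the projective objects of $\C$ are the $\Sigma P$
with $P$ in $\J$,
\item $\Hom_G(P,X)\to\Hom_\C(\Sigma P,\Sigma X)$ is surjective for $P$ in $\J$
and $X$ tilting.
\end{enumerate}
\end{Definition}

\begin{Example}\label{examples}
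For $G=\SL_2$ the category $\Ver_{p^n}$ is a Verlinde category of level $n$.
Indeed \cite{BEO} shows that the category of tilting modules, taken modulo the
tensor ideal generated by $T(p^n-1)$, embeds fully faithfully and monoidally in
$\Ver_{p^n}$, and that the indecomposable projectives are the images of the
$T(i)$ with $p^{n-1}-1\leq i\leq p^n-2$. For other $G$ the examples are the
categories $\Ver_{p^n}(G)$ of \cite{Newton}, which are constructed under a
stronger bound on $p$ ($p\geq2h-2$ is enough). We use nothing about them beyond
the definition.
\end{Example}

\begin{Lemma}\label{hull}
Let $\C$ be a Verlinde category of level $n$ and let $P\in\J$ be
indecomposable. If $P\cong P_0$, then $P^G\to\Hom_\C(\one,\Sigma P)$ is
bijective. Otherwise $\Hom_\C(\one,\Sigma P)=0$.
\end{Lemma}
\paragraph{Proof}
The map is surjective by duality. The coevaluation $\one\to\Sigma A$ is nonzero
because $\Sigma\St\neq0$. This proves the first claim.

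Suppose $\Hom_\C(\one,\Sigma P)\neq0$. The endomorphism ring of $\Sigma P$ is a
nonzero quotient of a local ring, so $\Sigma P$ is indecomposable. Projectives
in $\C$ are injective \cite{EO}, so $\Sigma P$ is the injective hull of $\one$.
Hence $\Sigma P\cong\Sigma P_0$. Lift this isomorphism and its inverse to
$G$-module maps. Their composite $P\to P_0\to P$ is not nilpotent, so it is an
automorphism, and $P\cong P_0$.\qed

\subsection{The fundamental alcove}\label{alcove}
Let $C$ be the set of dominant $\mu$ with
$\langle\mu+\rho,\alpha^\vee\rangle<p$ for all $\alpha>0$. It contains $0$. For
$\mu\in C$ the module $T(\mu)$ is simple, and Kostant's formula holds
\cite{PT}, \cite{UGA}:
$$H^j(\uu,T(\mu))\cong\bigoplus_{w\in W\text{ of length }j}
k_{w(\mu+\rho)-\rho}.$$
The rank variety of a finite dimensional $G$-module $M$ consists of $0$ and the
$v$ in the Lie algebra with $v^{[p]}=0$ for which $M$ is not free over
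$k[v]/(v^p)$.

\begin{Lemma}\label{negligible}
If $\mu$ is dominant and not in $C$, then the rank variety of $T(\mu)$ contains
no regular nilpotent element.
\end{Lemma}
\paragraph{Proof}
First let $p$ divide $\langle\mu+\rho,\alpha^\vee\rangle$ for some root
$\alpha$. By linkage the same is true of the highest weight of every layer in a
good filtration of $T(\mu)$. By \cite[Theorem 6.2.1]{NPV} the rank variety of
such a layer is $G\cdot\uu_I$, with $\uu_I$ the nilradical of a parabolic
subalgebra that is not a Borel subalgebra. It contains no regular nilpotent
element.

Otherwise $\mu$ lies in a dominant alcove other than the fundamental one. That
alcove has a lower wall which it shares with another dominant alcove. This wall
contains a dominant weight $\mu'$, and $T(\mu)$ is a summand of the translate
of $T(\mu')$ out of the wall \cite[II 6.3, E.11]{Jantzen}. So $T(\mu)$ is a
summand of a tensor product with $T(\mu')$, and the first case applies.\qed

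\subsection{Cohomology of Frobenius kernels}\label{kernels}
The ring $H^*(\Ga n,k)$ has generators $a_1,\dots,a_n$ of degree one and
$b_1,\dots,b_n$ of degree two \cite[I 4.26, 4.27]{Jantzen}. For $p$ odd it is
$k[b_1,\dots,b_n]\otimes\Lambda(a_1,\dots,a_n)$. For $p=2$ it is
$k[a_1,\dots,a_n]$ and $b_i=a_i^2$. Pulling back along multiplication by a
scalar $c$ multiplies $a_i$ by $c^{p^{i-1}}$ and $b_i$ by $c^{p^i}$. The class
$b_1$ is the Witt vector class, and $b_n$ is its inflation along the Frobenius
map $\Ga n\to\Ga1$.

Put $R=H^\even(U_n,k)$. It is finitely generated and $H^*(U_n,k)$ is finite
over it \cite{FS}. For $\zeta\in R$ of degree $d$ and a homomorphism
$\nu:\Ga n\to U_n$, let $\zeta(\nu)$ be the coefficient of $b_n^{d/2}$ in
$\nu^*\zeta$. By Suslin, Friedlander and Bendel \cite[Theorem 1.14]{SFB1},
\cite[Theorem 5.2]{SFB2} this makes $\zeta$ a regular function on the variety
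of all $\nu$, and gives a homeomorphism of that variety with the maximal ideal
spectrum of $R$.

As $U$ has nilpotence class less than $p$, there is a $T$-equivariant
isomorphism $\exp:\uu\to U$, where $\uu$ carries the Hausdorff group law
\cite[\S5]{Seitz}. Points commute in that group law exactly when they commute
in the Lie algebra. So the $\nu$ are the maps
\begin{equation}\label{tuples}
\nu(s)=\exp(sv_0+s^pv_1+\dots+s^{p^r}v_r),\qquad
v_i\in\uu,\quad [v_i,v_j]=0.
\end{equation}

For a finite group scheme we write $D^b$ for the bounded derived category of
finite dimensional modules, and likewise for other affine group schemes. We
need the classification of thick tensor ideals \cite{FPe}, \cite{BIKP} in the
following form. If $M\neq0$ is a finite dimensional $U_n$-module, and the
cohomological support of $K\in D^b(U_n)$ lies in that of $M$, then $K$ is in
the thick tensor ideal of $D^b(U_n)$ generated by $M$. (The references treat
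the stable category, but this ideal contains the projectives.)

\subsection{Morita theory}\label{morita}
Let $\D$ be a triangulated category with a dg enhancement. Write
$\Hom^i(X,Y)$ for $\Hom(X,Y[i])$. Let $Q$ be an object with $\Hom^i(Q,Q)=0$ for
$i\neq0$, and put $\Gamma=\End(Q)$. The dg endomorphism algebra of $Q$ is then
quasi-isomorphic to $\Gamma$. So by \cite{Keller} there is an exact functor
$\Psi$ from $\D$ to the derived category of right $\Gamma$-modules with
$H^i(\Psi Y)=\Hom^i(Q,Y)$ as $\Gamma$-modules. If $X$ is in the thick
subcategory $\thick(Q)$ generated by $Q$, then $\Psi X$ is perfect and
$\Hom^*(X,Y)\to\Hom^*(\Psi X,\Psi Y)$ is bijective for all $Y$.

\section{Proof of Theorem \ref{general}}
Most of our vector spaces are graded by degree and by weight, and
\emph{homogeneous} refers to both. We write $V\preceq V'$ if in each degree and
weight the dimension of $V$ is at most that of $V'$.

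\subsection{An extension of the Frobenius kernel}\label{extension}
Let the root vectors $e_\beta$ span $\uu$. The $e_\beta^p$ are central and
primitive in the enveloping algebra $\UU(\uu)$, and they form a regular
sequence. Dividing by all of them gives the restricted enveloping algebra,
which is dual to $k[U_1]$. We divide by only some of them, and put
$$\UU=\UU(\uu)/(e_\alpha^p:\alpha\in\Pi).$$
This cocommutative Hopf algebra has finite dimensional weight spaces. Its
graded dual is the coordinate ring of an affine group scheme $\tU_1$, and there
is a central extension
$$1\to Z\to\tU_1\to U_1\to1.$$
Here $k[Z]$ is the graded dual of the polynomial ring on the $e_\beta^p$ with
$\beta\notin\Pi$. So $H^*(Z,k)$ is a finite dimensional exterior algebra. If
$G=\SL_2$, then $Z$ is trivial.

The regular sequence defines the usual classes $z_\beta\in H^2(U_1,k)$, of
weight $-p\beta$. For $\beta\notin\Pi$ the class $z_\beta$ is a transgression
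from $H^1(Z,k)$, so its inflation to $\tU_1$ is zero. If
$v=\sum c_\beta e_\beta$ has $v^{[p]}=0$, then $z_\beta$ restricts to
$c_\beta^pb_1$ along the map $\Ga1\to U_1$ given by $v$. In this way
polynomials in the $z_\beta$ are functions on $\uu$. If $M$ is a finite
dimensional $G$-module and such a polynomial vanishes on the part of its rank
variety in $\uu$, then the polynomial acts nilpotently on $H^*(U_1,M)$
\cite{FPa}.

For a central nonzero divisor $f$ in the augmentation ideal of an algebra $S$,
and an $S/f$-module $M$, change of rings gives an exact sequence
$$\Ext^{i-2}_{S/f}(k,M)\to\Ext^i_{S/f}(k,M)\to\Ext^i_S(k,M).$$
Using this once for each simple root we get, for a finite dimensional
$B$-module $M$,
\begin{equation}\label{gysin}
H^*(\tU_1,M)\preceq k[z_\alpha:\alpha\in\Pi]\otimes H^*(\uu,M).
\end{equation}

Now pull the extension back along the Frobenius map $F^r:U_n\to U_1$. This
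gives a group scheme $\tU_n$ with exact sequences
$$1\to Z\to\tU_n\to U_n\to1,\qquad 1\to U_r\to\tU_n\to\tU_1\to1.$$
From here on $T$ acts on $\tU_1$, and on its quotient $U_1$, through $F^r$.
This multiplies the weights above by $q$ and makes everything $T$-equivariant.
Every $G$-module is now a module for $\tU_n\rtimes T$. We keep the name
$z_\beta$ for the inflations of $z_\beta$. They have weight $-p^n\beta$. Put
$z=\prod_{\alpha\in\Pi}z_\alpha$. For a finite dimensional
$\tU_n\rtimes T$-module $M$ we define
$$\HH^*(M)=\bigl(H^*(\tU_n,M)[z^{-1}]\bigr)^T.$$

\subsection{The reduced degree}\label{reduced}
If $\zeta$ has degree $d$ and weight $\gamma$, its \emph{reduced degree} is
$$\|\zeta\|=d+\hgt(\gamma)/p^n.$$
In weight zero this is the degree, and $\|z_\alpha\|=0$ for $\alpha\in\Pi$. The
space $\HH^i(M)$ is a direct limit of homogeneous components of $H^*(\tU_n,M)$
that have reduced degree $i$ and weight in $p^n\Z\Phi$. A monomial in the
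$z_\alpha$ is determined by its weight. So we have the following principle.
\begin{quote}
$(*)$ If $H^*(\tU_n,M)\preceq k[z_\alpha:\alpha\in\Pi]\otimes V$, then
$\dim\HH^i(M)$ is at most the dimension of the part of $V$ with reduced degree
$i$ and weight in $p^n\Z\Phi$.
\end{quote}

\begin{Lemma}\label{bounded}
$\HH^i(M)$ is finite dimensional, and it vanishes for $i\ll0$.
\end{Lemma}
\paragraph{Proof}
Filtering by weights reduces us to $M=k_\gamma$. The Hochschild--Serre spectral
sequence and another filtration by weights give
$H^*(\tU_n,k)\preceq H^*(\tU_1,k)\otimes H^*(U_r,k)$. The group scheme $U_r$
has a $T$-stable normal series with one factor $\Ga1$ of weight $p^i\beta$ for
each $\beta>0$ and $0\leq i<r$. Together with (\ref{gysin}) this shows that
$(*)$ applies with $V=E\otimes S$. Here $E$ is finite dimensional and $S$ is a
polynomial ring on finitely many generators, of degree $2$ and weight
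$-p^i\beta$ with $1\leq i\leq r$. These generators have reduced degree at least
$2-2(h-1)/p$, which is positive.\qed

\begin{Lemma}\label{local}
Put $\RR=H^*(\tU_n,k)[z^{-1}]$ and $R'=R[z^{-1}]/(z_\beta:\beta\notin\Pi)$.
\begin{enumerate}
\item $\RR$ is a finite $R'$-module, and $R'\to\RR$ has nilpotent kernel. Both
rings have Krull dimension $n\ell$. In particular $z$ is not nilpotent in
$H^*(\tU_n,k)$.
\item A homogeneous $\zeta\in R$ with $\|\zeta\|\leq0$ is nilpotent or
invertible in $R'$.
\end{enumerate}
\end{Lemma}
\paragraph{Proof}
Finiteness follows from the Hochschild--Serre spectral sequence for $Z$. Let
$\nu$ be as in (\ref{tuples}), with $v_0=\sum c_\beta e_\beta$. Then $F^r\nu$
is the composite of $\Ga n\to\Ga1$ with the map given by
$v=\sum c_\beta^qe_\beta$. Hence $z_\beta(\nu)=c_\beta^{p^n}$. So the maximal
ideals of $R'$ correspond to the $\nu$ with $v_0\in T\cdot e$, where
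$e=\sum_{\alpha\in\Pi}e_\alpha$.

For such $\nu$ we have $v^{[p]}=0$, as $p\geq h$, and thus
$v^p=\sum_{\alpha\in\Pi}c_\alpha^{p^n}e_\alpha^p=0$ in $\UU$. So $\nu$ lifts to
$\tU_n$, and evaluation at $\nu$ factors through the even part of $\RR$. The
kernel of $R'\to\RR$ therefore lies in all maximal ideals, and is nilpotent.

The centralizer in $U$ of the regular unipotent element $\exp(e)$ is
commutative of dimension $\ell$, because $p$ is good \cite[III]{SS}. So the
centralizer of $e$ in $\uu$ is an abelian subalgebra of dimension $\ell$. The
$\nu$ with $v_0\in T\cdot e$ thus form a variety of dimension
$\ell+r\ell=n\ell$. This proves the first part.

Let $\tau$ be the cocharacter $\sum_{\alpha>0}\alpha^\vee$. For $c\neq0$ put
$\nu_c(s)=\tau(c)^{-1}\nu(c^2s)\tau(c)$. From the definition of $\zeta(\nu)$ we
get
$$\zeta(\nu_c)=c^{p^n\|\zeta\|}\,\zeta(\nu).$$
Passing from $\nu$ to $\nu_c$ multiplies the $\beta$-coordinate of $v_i$ by
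$c^{2p^i-\hgt(\beta)}$. For $i\geq1$ this exponent is positive. So if
$v_0\in T\cdot e$, then $\nu_c$ tends to $\nu_0=(v_0,0,\dots,0)$ as $c$ tends
to $0$. If $\|\zeta\|<0$ it follows that $\zeta(\nu)=0$. If $\|\zeta\|=0$ it
follows that $\zeta(\nu)=\zeta(\nu_0)$. The $\nu_0$ form a single $T$-orbit and
$\zeta$ is a weight vector. So $\zeta$ lies in all maximal ideals of $R'$ or in
none.\qed

\paragraph{}
The next proposition says that $\HH^*$ sees the modules in $\J$ just as a
Verlinde category does.

\begin{Proposition}\label{key}
Let $P\in\J$ be indecomposable. If $P\cong P_0$, then $P^G\to\HH^*(P)$ is
bijective. Otherwise $\HH^*(P)=0$.
\end{Proposition}
\paragraph{Proof}
We compute $\HH^*(P(\lambda,\mu))$. Put $N=(\St\otimes T(\lambda))^{U_r}$. The
module $\St$ is injective over $U_r$, and $\St^{U_r}$ is its highest weight
line. So
$$H^*(\tU_n,P(\lambda,\mu))=H^*(\tU_1,N\otimes T(\mu)^{(r)}),$$
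and $N$ is filtered by the $k_{(q-1)\rho+\eta}$, where $\eta$ runs through the
weights of $T(\lambda)$ with their multiplicities.

Suppose $\mu\notin C$. An element of $\uu$ at which $z$ does not vanish is
regular nilpotent. By lemma \ref{negligible}, $z$ acts nilpotently on
$H^*(U_1,T(\mu))$. The spectral sequence for $Z$ has finitely many rows, so $z$
acts nilpotently on $H^*(\tU_1,T(\mu))$ too. Using the filtration of $N$ we get
$\HH^*(P(\lambda,\mu))=0$.

Now suppose $\mu\in C$. By (\ref{gysin}) we may apply $(*)$ with
$V=N\otimes H^*(\uu,T(\mu))^{(r)}$. By Kostant's formula we must find all pairs
$\eta$, $w$ with
$$(q-1)\rho+\eta+q\bigl(w(\mu+\rho)-\rho\bigr)\in p^n\Z\Phi.$$
This says that $\sigma=(\rho-\eta)/q$ is a weight and that
\begin{equation}\label{linked}
\sigma\equiv w(\mu+\rho)\pmod{p\Z\Phi}.
\end{equation}
No coroot takes a value divisible by $p$ on $\mu+\rho$, so no coroot vanishes
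on $\sigma$. Thus $\sigma$ is $W$-conjugate to the sum of $\rho$ and a dominant
weight. Choose a $W$-invariant euclidean norm. Dominant weights have
nonnegative inner products, so $|\sigma|\geq|\rho|$. For the same reason
$|\lambda|\leq(q-1)|\rho|$, with equality only for $\lambda=(q-1)\rho$.
Therefore
$$q|\rho|\leq q|\sigma|=|\rho-\eta|\leq|\rho|+|\eta|
\leq|\rho|+|\lambda|\leq q|\rho|.$$
Equality holds throughout. This forces $\lambda=(q-1)\rho$, $\eta=-(q-1)\rho$
and $\sigma=\rho$. Both $\rho$ and $\mu+\rho$ lie in the open fundamental
alcove of $W\ltimes p\Z\Phi$, and this group acts simply transitively on the
alcoves. So (\ref{linked}) gives $\mu=0$ and $w=1$. As $-(q-1)\rho$ has
multiplicity one in $\St$, we conclude that $\HH^*(P(\lambda,\mu))$ vanishes
except when $(\lambda,\mu)=((q-1)\rho,0)$, and that $\HH^*(A)$ has dimension at
most one.

When $P(\lambda,\mu)=A$, the lowest weight of $N$ is $0$, with multiplicity
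one. The other weight spaces add up to a submodule, so the line $A^G$ is a
direct summand of $N$. By lemma \ref{local}, $z$ is not nilpotent in
$H^*(\tU_1,k)$. Hence $A^G\to\HH^*(A)$ is injective, so it is bijective, and so
is $P_0^G\to\HH^*(P_0)$. By \ref{tilting} the only indecomposable in $\J$ that
can have nonzero $\HH^*$ is $T(2(q-1)\rho)$. So that module is $P_0$, and the
proof is complete.\qed

\subsection{The localized category}\label{localized}
Let $\chi=p^n\sum_{\alpha\in\Pi}\alpha$ and view $z$ as a morphism
$k\to k_\chi[2\ell]$ in $D^b(\tU_n\rtimes T)$. Let $\D$ be the Verdier quotient
of this category by the thick tensor ideal generated by $\cone(z)$. It is a
tensor triangulated category, with a dg enhancement by \cite{Drinfeld}. By
central localization \cite[\S3]{Balmer} we have
$$\Hom^*_\D(M,M')=\HH^*(M'\otimes M^*)$$
for finite dimensional modules $M$, $M'$. In particular
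$\End^*_\D(k)=\HH^*(k)$ as rings. Each $z_\alpha:k\to k_{p^n\alpha}[2]$ is an
isomorphism in $\D$. By proposition \ref{key}, $\St$ is nonzero in $\D$.

Let $\C$ be a Verlinde category of level $n$. Choose $Q\in\J$ so that
$\Sigma Q$ is a projective generator, and put $\Gamma=\End_\C(\Sigma Q)$. We
identify $\C$, as an abelian category, with the finite dimensional right
$\Gamma$-modules.

\begin{Corollary}\label{functor}
There is an exact functor $\Psi$ from $\D$ to the derived category of
$\Gamma$-modules with $\Psi X\cong\Sigma X$ for every tilting module $X$. If
$K$ is in the thick subcategory $\thick(\J)$ of $\D$, then $\Psi K$ is perfect
and $\Hom^*_\D(K,Y)\to\Hom^*(\Psi K,\Psi Y)$ is bijective for all $Y$.
\end{Corollary}
\paragraph{Proof}
Let $P\in\J$ and let $X$ be tilting. Decompose $X\otimes P^*$ into
indecomposables, and compare lemma \ref{hull} with proposition \ref{key}.
Monoidal functors respect duals, so we find that $\Hom^i_\D(P,X)=0$ for
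$i\neq0$, and that $\Hom_\D(P,X)$ and $\Hom_\C(\Sigma P,\Sigma X)$ are the same
quotient of $\Hom_G(P,X)$. In particular $\End_\D(Q)=\Gamma$, and every $P$ in
$\J$ is in $\D$ a summand of a sum of copies of $Q$. Now apply
\ref{morita}.\qed

\paragraph{}
It remains to get from $\thick(\J)$ to the unit object. The Steinberg dimension
shift does this, once we have divided out enough classes of positive degree.

\begin{Proposition}\label{koszul}
There are $\theta_1,\dots,\theta_s\in\HH^*(k)$, of positive even degrees $d_j$,
such that $\bigotimes_{j=1}^s\cone(\theta_j:k\to k[d_j])$ lies in $\thick(\J)$.
\end{Proposition}
\paragraph{Proof}
Choose homogeneous generators $\zeta_1,\dots,\zeta_t$ of the kernel of
$R\to\Ext^*_{U_n}(\St,\St)$. Their common zero set is the support of $\St$, and
this stays true when we replace them by powers. So we may assume that
$\zeta_j$ has weight $-\chi_j$ with $\chi_j\in p^n\Z\Phi$. Multiply $\zeta_j$
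by the Laurent monomial in the $z_\alpha$ of weight $\chi_j$. This gives
$\theta_j\in\HH^*(k)$, of even degree $d_j=\|\zeta_j\|$.

As $\theta_j$ kills $\St$, and $\St\neq0$ in $\D$, the class $\theta_j$ is not
invertible. If $d_j\leq0$, it is therefore nilpotent by lemma \ref{local}.
Taking further powers and renumbering, we arrange that $d_j>0$ for $j\leq s$
and $\theta_j=0$ for $j>s$.

View $\zeta_j$ as a morphism from $k$ to a shift of $k_{\chi_j}$ in
$D^b(U_n\rtimes T)$, and put $K'=\bigotimes_{j=1}^t\cone(\zeta_j)$. Each
$\zeta_j$ acts nilpotently on $K'$, so the support of $K'$ lies in that of
$\St$. By \ref{kernels}, $K'$ is in the thick tensor ideal of $D^b(U_n)$
generated by $\St$.

Put $\bar A=A/k$ and let $\varphi:\bar A[-1]\to k$ be the connecting morphism.
The map $\St\to A\otimes\St$ is a split injection of $G$-modules, so
$\varphi\otimes\St=0$. The objects $Y$ with $\varphi^{\otimes m}\otimes Y=0$
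for some $m$ form a thick tensor ideal, since if $\varphi^{\otimes m}$ kills
two vertices of a triangle, then $\varphi^{\otimes2m}$ kills the third. So
$\varphi^{\otimes m}\otimes K'=0$ in $D^b(U_n)$ for some $m$. The morphisms in
$D^b(U_n\rtimes T)$ are the $T$-invariant morphisms in $D^b(U_n)$. Hence
$\varphi^{\otimes m}\otimes K'$ vanishes in $D^b(U_n\rtimes T)$, and thus in
$\D$. This makes $K'$ a summand of $\cone(\varphi^{\otimes m})\otimes K'$ in
$\D$.

Now $\cone(\varphi^{\otimes m})$ is an iterated extension of shifts of the
$A\otimes\bar A^{\otimes i}$ with $i<m$. These are in $\J$, because
$\St\otimes\bar A^{\otimes i}$ is a summand of $\St\otimes A^{\otimes i}$. In
$\D$ we have $\cone(\zeta_j)\cong\cone(\theta_j)$, so $K'$ is in $\thick(k)$.
It follows that $\cone(\varphi^{\otimes m})\otimes K'$ is in $\thick(\J)$, and
so is $K'$. For $j>s$ the cone of $\theta_j$ is a sum of two shifts of $k$. So
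a shift of $\bigotimes_{j\leq s}\cone(\theta_j)$ is a summand of $K'$.\qed

\paragraph{}
Put $K_j=\cone(\theta_1)\otimes\dots\otimes\cone(\theta_j)$, so that $K_0=k$
and $K_s\in\thick(\J)$. We have triangles
\begin{equation}\label{triangle}
K_{j-1}\stackrel{\theta_j}{\longrightarrow}K_{j-1}[d_j]\to K_j\to K_{j-1}[1].
\end{equation}
As $K_j$ is in $\thick(k)$ and $\Psi k=\one$, each $\Psi K_j$ lies in the
bounded derived category of $\C$.

\begin{Theorem}\label{formula}
For every tilting module $X$, the functor $\Psi$ induces an isomorphism
$\HH^*(X)\cong\Ext^*_\C(\one,\Sigma X)$. In particular there is an isomorphism
of graded algebras
$$H^*(\C)\cong\bigl(H^*(\tU_n,k)[z^{-1}]\bigr)^T.$$
\end{Theorem}
\paragraph{Proof}
We show by descending induction on $j$ that
$\Hom^*_\D(K_j,X)\to\Hom^*(\Psi K_j,\Psi X)$ is bijective. For $j=s$ this is
corollary \ref{functor}. Assume it for some $j\geq1$. Write $L_j^i$ for
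$\Hom_\D^i(K_j,X)$. From (\ref{triangle}) we get exact sequences
$$L_j^i\to L_{j-1}^{i-d_j}\to L_{j-1}^i\to L_j^{i+1}\to L_{j-1}^{i+1-d_j},$$
which map to the corresponding sequences for $\Psi K_j$ and $\Psi X$. For
$i\ll0$ the space $L^i_{j-1}$ vanishes by lemma \ref{bounded}, and so does its
target. As $d_j\geq2$, the five lemma and ascending induction on $i$ give the
claim for $j-1$.

The case $j=0$ is the first assertion. For $X=k$ the map respects composition,
so it is an isomorphism of algebras.\qed

\subsection{End of proof of theorem \ref{general}}
Let $Y$ be any object of $\C$ and put $M_j=\Hom^*(\Psi K_j,Y)$. The graded
polynomial ring $S=k[\theta_1,\dots,\theta_s]$ acts on $M_j$ through the
morphisms $\Psi(\theta_i\otimes K_j)$. The long exact sequences obtained from
(\ref{triangle}) are $S$-linear, as the $\theta_i$ have even degree. Each $M_j$
vanishes in low degrees, and $M_s$ is finite dimensional because $\Psi K_s$ is
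perfect.

Suppose $M_j$ is a finite $S$-module. Then so is $M_{j-1}/\theta_jM_{j-1}$,
which embeds in a shift of $M_j$. As $d_j>0$, the graded Nakayama lemma shows
that $M_{j-1}$ is finite as well. We arrive at finiteness of
$M_0=\Ext^*_\C(\one,Y)$ over $S$, which acts by way of $H^*(\C)$. Taking
$Y=\one$ we see that $H^*(\C)$ is a finitely generated algebra.

Finally, the weights of $\RR$ lie in $\Z\Phi$. So $\RR$ is finite over the
subalgebra of weights in $p^n\Z\Phi$. That subalgebra is a Laurent polynomial
ring over $\HH^*(k)$ in the $\ell$ variables $z_\alpha$. By lemma \ref{local}
and theorem \ref{formula}, $H^*(\C)$ has Krull dimension $n\ell-\ell$.\qed

\begin{Problem}
Find generators and relations for $H^*(\C)$ in higher rank. Theorem
\ref{formula} turns this into a question about $\tU_n$, but we can answer it
only when $U$ is commutative.
\end{Problem}

\begin{Problem}
Prove the conjecture of Etingof and Ostrik for every finite symmetric tensor
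category with a fibre functor to some $\Ver_{p^n}$. Our argument does not reach
that far, as it needs tilting modules that supply all the projectives.
\end{Problem}

\section{Rank one}
Let $G=\SL_2$, with positive root $\alpha$, and let $n=m+1$. All positive roots
are simple, so $\tU_n=U_n=\Ga n$. The class $z$ is $b_n$, the Frobenius twist
of the Witt vector class. The class $a_i$ has weight $-p^{i-1}\alpha$ and $b_i$
has weight $-p^i\alpha$. By example \ref{examples} and theorem \ref{formula},
\begin{equation}\label{explicit}
H^*(\Ver_{p^n})\cong\bigl(H^*(\Ga n,k)[b_n^{-1}]\bigr)^T.
\end{equation}

\subsection{Proof of theorem \ref{rank one}}
Let $p$ be odd. The right hand side of (\ref{explicit}) has a basis of
monomials of weight zero. Every generator other than $a_1$ has weight in
$p\Z\alpha$, so $a_1$ does not occur in them. The remaining generators are
$b_n^{\pm1}$ and the $b_{n-i}$, $a_{n+1-i}$ with $1\leq i\leq m$. Both $b_{n-i}$
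and $a_{n+1-i}$ have weight $-p^{n-i}\alpha$, so
$$\|b_{n-i}\|=2-2/p^i,\qquad\|a_{n+1-i}\|=1-2/p^i,\qquad\|b_n\|=0.$$
Hence the substitution
$$b_{n-i}\mapsto x_i,\qquad a_{n+1-i}\mapsto y_i,\qquad b_n\mapsto1$$
defines a homomorphism of graded algebras from the right hand side of
(\ref{explicit}) to $\E_m(p)$.

A monomial $\prod x_i^{c_i}y_i^{\epsilon_i}$ is the image of a monomial of
weight zero if and only if $c=\sum_i(c_i+\epsilon_i)/p^i$ is an integer. That
monomial is then unique, as the exponent of $b_n$ must be $-c$. On the other
hand $\prod x_i^{c_i}y_i^{\epsilon_i}$ has integer degree if and only if $2c$
is an integer. Since $p$ is odd, the two conditions agree. So the homomorphism
is bijective.

Let $p=2$. Inverting $b_n=a_n^2$ is the same as inverting $a_n$. We have
$\|a_{n-i}\|=1-1/2^i$ for $0\leq i\leq m$, and we substitute
$a_{n-i}\mapsto x_i$ for $1\leq i\leq m$ and $a_n\mapsto1$. A monomial
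$\prod x_i^{c_i}$ is the image of a monomial of weight zero, necessarily
unique, if and only if $\sum_ic_i/2^i$ is an integer. This is again the
condition for integer degree.\qed

\begin{Example}
For $p$ odd, $H^*(\Ver_{p^2})$ is the tensor product of a polynomial ring on
$b_1^pb_2^{-1}$, of degree $2p-2$, with an exterior algebra on
$b_1^{p-1}a_2b_2^{-1}$, of degree $2p-3$. For $\Ver_8$ we get the generators
$$u=a_2^2a_3^{-1},\qquad v=a_1^2a_2a_3^{-1},\qquad w=a_1^4a_3^{-1},$$
of degrees $1$, $2$, $3$, with the single relation $uw=v^2$.
\end{Example}

\end{document}
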